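\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Twisted $L^2$-Betti numbers and the determinant conjecture]{Twisted $L^2$-Betti numbers, base change, and the determinant conjecture}
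\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a group which satisfies L\"uck's determinant conjecture. We prove that the von Neumann rank of every matrix over $\C[G]$ is the supremum of the ranks of its algebraic specializations, and that $G$ satisfies both the independence conjecture and L\"uck's twisted conjecture. In particular, twisting with a possibly non-unitary finite dimensional representation multiplies $L^2$-Betti numbers by the dimension. We also obtain L\"uck approximation over $\C$ along any convergent sequence of such groups. These statements were known for sofic groups, with proofs that rely on finite approximations. Our arguments use only the lower bound for determinants of integer matrices. They apply to real characters as well, and so give base change for a class of invariant random subgroups which is known to contain non-sofic examples.
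\end{abstract}

\subjclass[2020]{Primary 20C07, Secondary 46L10, 11J83, 55R20}

\maketitle

\section{Introduction}

L\"uck's approximation theorem \cite{Lu94} recovers the $L^2$-Betti numbers of a finite complex with residually finite fundamental group $G$ from the Betti numbers of its finite coverings. The arithmetic fact behind it is the inequality
\begin{align}\label{det}
{\det}_G(A)\geq 1\quad\text{for every matrix $A$ over $\Z[G]$.}
\end{align}
Here and below
\begin{itemize}
\item a matrix over $\C[G]$ acts between powers of $\ell^2(G)$, and $\rk_G(A)$ is the von Neumann dimension of the closure of its range,
\item $\det_G(A)$ is the Fuglede--Kadison determinant of $A$, taken on the orthogonal complement of the kernel.
\end{itemize}
A group with the property \eqref{det} is said to satisfy the \emph{determinant conjecture} \cite[Conjecture 13.2]{Lu02}. Every sofic group does \cite{ES}, but a counterexample has recently been constructed \cite{OAI}. It is well known that \eqref{det} yields the approximation of ranks of \emph{rational} matrices \cite{Sch}.

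For complex coefficients the inequality \eqref{det} gives no direct information, and one is led to the following three statements.
\begin{itemize}
\item \emph{The independence conjecture} \cite{Ja}: if $E\subset\C$ is a field and $\phi:E\to\C$ is an embedding, then $\rk_G(\phi(A))=\rk_G(A)$ for all matrices $A$ over $E[G]$.
\item \emph{The twisted conjecture} (\cite[Question 0.1]{Lu18}, \cite[Conjecture 2]{BJ}): for every representation $\sigma:G\to\GL_k(\C)$ and every matrix $A=\sum_g A_g\,g$ over $\C[G]$ one has
$$
\rk_G(A^\sigma)=k\rk_G(A),\quad\text{where}\quad A^\sigma:=\sum_g \big(A_g\otimes\sigma(g)\big)g.
$$
\item \emph{Approximation over $\C$}: ranks of complex matrices are continuous under convergence of marked groups.
\end{itemize}
The second statement is immediate for unitary $\sigma$. In general it asks whether the $L^2$-Betti numbers with coefficients in a flat bundle depend only on the rank of the bundle, even if there is no parallel metric.

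For sofic groups, approximation over $\C$ and the independence conjecture are theorems of Jaikin-Zapirain \cite{Ja}, following earlier work on algebraic coefficients \cite{DLMSY} and on eigenvalues \cite{Th}. The twisted conjecture for sofic groups is due to Boschheidgen and Jaikin-Zapirain \cite{BJ}, after L\"uck \cite{Lu18} had treated torsion-free elementary amenable groups. For locally indicable groups the independence conjecture is proved in \cite{JL} and the twisted conjecture in \cite{KS}, by means of division rings. See also \cite{GG} for independence over certain groups built from graphs of groups.

The proofs in \cite{Ja,BJ} use much more than \eqref{det}. They work with finite matrices, which can be reduced modulo a prime and to which every automorphism of $\C$ can be applied without changing the rank. To the best of our knowledge it has remained open whether these statements follow from \eqref{det} itself. We show that they do. Our main result, Theorem \ref{main} below, contains the following:\vspace{2mm}

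\emph{Let $G$ satisfy the determinant conjecture, let $R\subset \C$ be a finitely generated ring, and let $A$ be a matrix over $R[G]$. Then
\begin{align}\label{introspec}
\rk_G(A)=\sup\big\{\rk_G(\psi(A)):\ \psi:R\to\Qb\ \text{a ring homomorphism}\big\}.
\end{align}
Moreover, $G$ satisfies the independence conjecture and the twisted conjecture.}\vspace{2mm}

Two devices replace the finite approximations. The first one makes up for the absence of a rank modulo $N$. If $A,B,U,W$ are integer matrices with $B\equiv WAU$ modulo $N$, then
\begin{align}\label{glue}
\begin{pmatrix}1&0\\-W/N&1\end{pmatrix}
\begin{pmatrix}0&NA\\B/N&0\end{pmatrix}
\begin{pmatrix}1&0\\U/N&1\end{pmatrix}
=\begin{pmatrix}AU&NA\\(B-WAU)/N&-WA\end{pmatrix}
\end{align}
is again an integer matrix. When the entries of $U$ and $W$ are of size at most $N$, the two unipotent factors have controlled norm, and the determinant of \eqref{glue} is of order at most $N^{\rk A-\rk B}$. Thus \eqref{det} compares the two ranks. As observed in \cite{BJ}, an algebraic twist becomes trivial modulo $N$ after one passes to a finite quotient, and this supplies the congruences that we need.

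The second device concerns transcendental coefficients. A drop of the rank at a point $z\in\C^d$ makes determinants small at algebraic points near $z$, while \eqref{det} bounds them from below in terms of the height. Diophantine approximation was brought into this subject by Thom \cite{Th}. What we need is a simultaneous approximation in arbitrary transcendence degree, and we derive it from the absolute Minkowski theorem of Roy and Thunder \cite{RT}. Since this involves number fields of uncontrolled degree, it is essential to have a version of \eqref{det} over number fields in which no discriminant occurs (Proposition \ref{numberfield}).\vspace{2mm}

As an application we prove in Corollary \ref{approx}:\vspace{2mm}

\emph{If marked groups $G_j$ satisfy the determinant conjecture and converge to $G$, then $\rk_{G_j}(A)\to\rk_G(A)$ for every complex matrix $A$ over the free group on the marking.}\vspace{2mm}

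We also obtain the algebraicity of eigenvalues, base change from $\Qb$ to $\C$ in the strong Atiyah conjecture, and L\"uck's bound for the $L^2$-Betti numbers of fibrations.

Let us be precise about the scope of these results. They do not decide the three statements for groups which violate \eqref{det}; they show that any counterexample has to involve such a group. Combined with \cite{ES} they recover the sofic theorems just quoted. We do not know a published example of a non-sofic \emph{group} with the property \eqref{det}. We therefore work throughout with real characters, which costs nothing. In that setting Manzoor \cite{Ma} has shown that there are invariant random subgroups of free groups which satisfy the determinant conjecture and are not co-sofic. These cannot be approximated by finite actions, and our results on base change apply to them.

\section{Main results}

Let $G$ be a group and let $\chi:G\to\R$ be a \emph{real character}, that is, a positive definite class function with $\chi(1)=1$. The GNS construction gives a finite von Neumann algebra $\NN_\chi$ with a faithful trace. We write $\tr$ for the unnormalized extension of this trace to matrices, so that
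$$
\tr\Big(\sum_g A_g\,g\Big)=\sum_g\chi(g)\operatorname{Tr}(A_g).
$$
Let $A$ be an $m\times n$ matrix over $\C[G]$, regarded as a matrix over $\NN_\chi$, and let $\mu_A$ be the spectral measure of $|A|$ with respect to $\tr$. We set
$$
\rk A:=\mu_A\big((0,\infty)\big)\in[0,n],\qquad \log\det A:=\int_{(0,\infty)}\log s\dd\mu_A(s)\in[-\infty,\infty).
$$
For the regular character $\chi=1_{\{1\}}$ these are $\rk_G$ and $\log\det_G$. An invariant random subgroup $H$ of $G$ gives the real character $\chi(g)=\mathbb P(g\in H)$. The general properties of $\rk$ and $\det$ that we use are listed in Appendix \ref{appA}.

Two further properties follow by comparing the moments of $A^*A$. First, since $\chi$ is real, complex conjugation of the coefficients does not change $\mu_A$. Second, if $\pi:G\to\mathrm U(q)$ is a unitary representation with $\pi(g)=1$ whenever $\chi(g)\neq0$, then $A\mapsto A^\pi$ respects products and adjoints and multiplies traces by $q$. Hence
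\begin{align}\label{fell}
\rk A^\pi=q\rk A,\qquad\log\det A^\pi=q\log\det A.
\end{align}

\begin{definition}
The character $\chi$ has the \emph{determinant property} if $\log\det A\geq0$ for every matrix $A$ over $\Z[G]$.
\end{definition}

This property passes to the restriction of $\chi$ to a subgroup, because $\mu_A$ depends only on the subgroup generated by the support of $A$. We regard $\Qb$ and all number fields as subfields of $\C$. Ring homomorphisms are unital and are applied to matrices coefficientwise.

\begin{theorem}\label{main}
Let $\chi$ be a real character of $G$ with the determinant property.\\
a) If $R\subset\C$ is a finitely generated ring and $A$ is a matrix over $R[G]$, then
$$
\rk A=\sup\big\{\rk\psi(A):\ \psi:R\to\Qb\ \text{a ring homomorphism}\big\}.
$$
b) If $E\subset\C$ is a field, $\phi:E\to\C$ is an embedding and $A$ is a matrix over $E[G]$, then $\rk\phi(A)=\rk A$.\\
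c) If $\sigma:G\to\GL_k(\C)$ is a representation with $\sigma(g)=1$ whenever $\chi(g)\ne0$, then $\rk A^\sigma=k\rk A$ for every matrix $A$ over $\C[G]$.
\end{theorem}

\begin{remark}
For the regular character the condition on $\sigma$ in c) is empty. Thus b) and c) are the independence conjecture and the twisted conjecture as stated in the introduction.
\end{remark}

For the rest of this section $\chi$ has the determinant property. We begin with algebraic coefficients. Let $K$ be a Galois number field of degree $\nu$ with ring of integers $\OO$, and let $\rho:K\to M_\nu(\Q)$ be the regular representation in a $\Z$-basis of $\OO$. There is an $S\in\GL_\nu(\C)$ such that $S\rho(a)S^{-1}$ is the diagonal matrix with entries $\tau(a)$, $\tau\in\Gal(K/\Q)$, for all $a\in K$. Hence, for a matrix $A$ over $K[G]$, the matrix $\rho(A)$ is equivalent to $\bigoplus_\tau\tau(A)$ by constant invertible matrices, and
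\begin{align}\label{res}
\rk\rho(A)=\sum_\tau\rk\tau(A).
\end{align}
If $A$ has $n$ columns and coefficients in $\OO$, then $\rho(A)$ is an integer matrix, and \eqref{A2} gives
\begin{align}\label{crude}
\sum_\tau\log\det\tau(A)\geq-nC_K,\qquad C_K:=\nu\log\big(\|S\|\,\|S^{-1}\|\big).
\end{align}
The constant $C_K$ depends on the field, but not on the size of the coefficients of $A$ or on its support. We use this twice.

\begin{proposition}\label{numberfield}
Let $A$ be a matrix over $K[G]$.\\
a) All the matrices $\tau(A)$, $\tau\in\Gal(K/\Q)$, have the same rank.\\
b) If $A$ has coefficients in $\OO$, then $\sum_\tau\log\det\tau(A)\geq0$.
\end{proposition}

\begin{proof}
Let $\iota\in\Gal(K/\Q)$ denote complex conjugation.

a) We may assume that $A$ has coefficients in $\OO$. Set $r_\tau:=\rk\tau(A)$. Given a unit $u\in\OO^\times$ and $j\in\Z$, the inequality \eqref{crude} for $u^jA$ reads
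$$
j\sum_\tau r_\tau\log|\tau(u)|+\sum_\tau\log\det\tau(A)\geq-nC_K.
$$
Letting $j\to\pm\infty$, we get $\sum_\tau r_\tau\log|\tau(u)|=0$. By Dirichlet's unit theorem, the vectors $(\log|\tau(u)|)_\tau$ span the space of all real vectors $(x_\tau)$ with $x_{\iota\tau}=x_\tau$ and $\sum_\tau x_\tau=0$. As $r_{\iota\tau}=r_\tau$, it follows that $r_\tau$ is constant.

b) Let $r:=\rk A$. The matrix $X_j:=(A^*A)^j$ has coefficients in $\OO$ and rank $r$. By a), so does $\tau(X_j)$. The latter is a product of $j$ factors $\tau(A)$ and $j$ factors $\tau(A^*)=(\iota\tau\iota(A))^*$, each of rank $r$. Therefore \eqref{A3} gives
$$
\log\det\tau(X_j)\leq j\log\det\tau(A)+j\log\det\iota\tau\iota(A).
$$
Summing over $\tau$ and using \eqref{crude} for $X_j$, we find
$$
-nC_K\leq2j\sum_\tau\log\det\tau(A).
$$
Now divide by $j$ and let $j\to\infty$.
\end{proof}

The next result is our substitute for ranks in finite characteristic.

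\begin{proposition}\label{congruence}
Let $A,B$ be matrices over $\Z[G]$, let $N\geq2$ be an integer, and let $\kappa>0$. Assume there are matrices $U,W$ over $\Z$ with
$$
B\equiv WAU \pmod N,\qquad\|U\|\leq\kappa N,\quad\|W\|\leq\kappa N.
$$
Then
$$
(\rk B-\rk A)\log N\leq\log\det A+\log\det B+2(\rk A+\rk B)\log(1+\kappa).
$$
\end{proposition}

\begin{proof}
Let $M$ be the matrix \eqref{glue}. It has coefficients in $\Z$, so $\log\det M\geq0$. The middle factor in \eqref{glue} has rank $\rk A+\rk B$, and the logarithm of its determinant is
$$
(\rk A-\rk B)\log N+\log\det A+\log\det B.
$$
The two outer factors are invertible and have norm at most $1+\kappa$. The claim follows from \eqref{A2}.
\end{proof}

\begin{proposition}\label{algtwist}
Theorem \ref{main} c) holds if $A$ and $\sigma$ have coefficients in $\Qb$.
\end{proposition}

\begin{proof}
Let $A$ be of size $m\times n$. We may assume that $G$ is finitely generated. Then there are a Galois number field $K$ and an integer $q\geq1$ such that $A$ has coefficients in $K$ and $\sigma(G)\subset\GL_k(\OO[1/q])$. After multiplying $A$ by a positive integer, both $A$ and $A^\sigma$ have coefficients in $\OO$. Put
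$$
a_g:=\rho(A_g\otimes1_k),\qquad\theta_l(g):=\rho(1_l\otimes\sigma(g))\quad\text{for $l\in\{m,n\}$.}
$$
Then $\theta_m(h)a_g=a_g\theta_n(h)$ for all $g,h\in G$, and
$$
A_0:=\rho(A\otimes1_k)=\sum_g a_g\,g,\qquad A_1:=\rho(A^\sigma)=\sum_g a_g\theta_n(g)\,g
$$
are matrices over $\Z[G]$. By \eqref{res} and Proposition \ref{numberfield} a) we have $\rk A_0=\nu k\rk A$ and $\rk A_1=\nu\rk A^\sigma$. So it suffices to show that $\rk A_0=\rk A_1$.

Let $N\geq2$ be prime to $q$, and let $Q$ be the image of $G$ in the finite group $\GL_k(\OO/N\OO)$. Let $\pi$ be the permutation representation of $G$ on $\C^Q$, given by $\pi(g)\delta_x=\delta_{gx}$. It is trivial on the support of $\chi$, so \eqref{fell} applies to it. Modulo $N$ the representations $\theta_l$ factor through $Q$. Hence
$$
T_l(v\otimes\delta_x):=\theta_l(x)v\otimes\delta_x
$$
defines invertible block diagonal matrices $T_m,T_n$ over $\Z/N\Z$. Modulo $N$ we have
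$$
T_m\big(a_g\otimes\pi(g)\big)T_n^{-1}(v\otimes\delta_x)
=\theta_m(gx)a_g\theta_n(x)^{-1}v\otimes\delta_{gx}
=a_g\theta_n(g)v\otimes\delta_{gx},
$$
which means that
$$
A_1^\pi\equiv T_mA_0^\pi T_n^{-1},\qquad A_0^\pi\equiv T_m^{-1}A_1^\pi T_n\pmod N.
$$
The diagonal blocks of $T_m^{\pm1}$ and $T_n^{\pm1}$ have size at most $\kappa:=\nu k\max(m,n)$. Lifting their entries to $\{0,\dots,N-1\}$, we obtain block diagonal integer matrices of norm at most $\kappa N$.

We apply Proposition \ref{congruence} to both congruences, use \eqref{fell}, and divide by $|Q|$. This gives
$$
|\rk A_1-\rk A_0|\log N\leq\log\det A_0+\log\det A_1+2(\rk A_0+\rk A_1)\log(1+\kappa).
$$
The right hand side is finite and does not depend on $N$. Letting $N\to\infty$ completes the proof.
\end{proof}

We turn to transcendental coefficients. Let $Y$ be an irreducible subvariety of a complex affine space, let $P_D$ be the space of restrictions to $Y$ of polynomials of degree at most $D$, and set $p_D:=\dim P_D$. For large $D$ this is a polynomial in $D$. Let $A$ be an $m\times n$ matrix over $G$ with coefficients in $P_b$. Multiplication by $A$ gives a map
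$$
A_D:P_D^n\otimes\C[G]\longrightarrow P_{D+b}^m\otimes\C[G],
$$
which we regard as a matrix over $\C[G]$. Set $r_Y:=\sup_{w\in Y}\rk A(w)$. The following interpolation argument does not use the determinant property.

\begin{proposition}\label{interpolation}
For all $D$ one has
\begin{align}\label{sandwich}
p_D\,r_Y\leq\rk A_D\leq p_{D+b}\,r_Y.
\end{align}
Moreover, $\sup_{w\in Z}\rk A(w)=r_Y$ for every Zariski dense subset $Z\subset Y$. In particular, for $c>0$ the set $\{w\in Y:\rk A(w)\leq r_Y-c\}$ is not Zariski dense.
\end{proposition}

\begin{proof}
Let $Z\subset Y$ be Zariski dense. For any finite family of points $w_j\in Z$, evaluation at these points satisfies
$$
\mathrm{ev}\circ A_D=\Big(\bigoplus_jA(w_j)\Big)\circ\mathrm{ev}.
$$
We can choose $p_D$ points of $Z$ such that $\mathrm{ev}$ is bijective on $P_D$. We can also choose $p_{D+b}$ points such that it is bijective on $P_{D+b}$. These two choices give
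$$
p_D\inf_{w\in Z}\rk A(w)\leq\rk A_D\leq p_{D+b}\sup_{w\in Z}\rk A(w).
$$
For $\varepsilon>0$ the set $\{w:\rk A(w)>r_Y-\varepsilon\}$ is nonempty and, by lower semicontinuity of the rank, open in the Euclidean topology. Hence it is Zariski dense, and \eqref{sandwich} follows. For arbitrary $Z$ we now have $p_Dr_Y\leq p_{D+b}\sup_Z\rk A(w)$, and $p_{D+b}/p_D\to1$.
\end{proof}

\begin{proposition}\label{generic}
Let $A$ be a matrix over $\Z[t_1,\dots,t_d][G]$, and let $z_1,\dots,z_d\in\C$ be algebraically independent over $\Q$. Then
$$
\rk A(z)=\sup_{w\in\C^d}\rk A(w).
$$
\end{proposition}

\begin{proof}
We use the notation of Appendix \ref{appB}. Let $r_*$ be the supremum, and assume that $\rk A(z)=r_*-2c$ with $c>0$.

By Proposition \ref{interpolation}, a nonzero polynomial $f$ vanishes at all $w\in\Qb^d$ with $\rk A(w)\leq r_*-c$. Expanding its coefficients in a basis of $\C$ over $\Qb$, we may take $f$ with algebraic coefficients. Then $f(z)\ne0$.

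Let $A$ have $n$ columns and degree at most $b$. Choose $C\geq1$ such that
\begin{align*}
\|A(w)\|&\leq C\prod_j\max(1,|w_j|)^b&&\text{for all $w\in\C^d$,}\\
\|A(w)-A(z)\|&\leq C\max_j|w_j-z_j|&&\text{if $\max_j|w_j-z_j|\leq1$.}
\end{align*}
For $\varepsilon>0$, Theorem \ref{dioph} provides a number field $F$, a point $\alpha\in F^d$ and weights $\ell_\tau\geq0$ with mean $\ell$, such that
$$
\ell\geq1/\varepsilon,\qquad h(\alpha_j)\leq\varepsilon\ell,\qquad\ell_\tau\leq\log^+\frac1{|\tau(\alpha_j)-z_j|}\quad\text{for all $j,\tau$.}
$$
Some weight is at least $1/\varepsilon$. If $\varepsilon$ is small, the corresponding point $\tau(\alpha)$ is so close to $z$ that $f(\tau(\alpha))\neq0$. By Proposition \ref{numberfield} a), all the matrices $A(\tau(\alpha))$ then have the same rank $r$, and $r\geq\rk A(z)+c$.

If $\ell_\tau>0$, then \eqref{A1} shows that the singular numbers $s(u)$ of $A(\tau(\alpha))$ are at most $C\e^{-\ell_\tau}$ for $u\geq\rk A(z)$. For the remaining $u$, and also if $\ell_\tau=0$, we bound them by the norm. Integrating over $0\leq u<r$ gives, for every $\tau$,
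\begin{align}\label{upper}
\log\det A(\tau(\alpha))\leq n\log C+nb\sum_j\log^+|\tau(\alpha_j)|-c\,\ell_\tau.
\end{align}

Next we clear denominators. After enlarging $F$, we may assume that it is Galois and that the denominator ideal of each $\alpha_j$ is principal, generated by $\eta_j$. Then
$$
\av{\log|\tau(\eta_j)|}=h(\alpha_j)-\av{\log^+|\tau(\alpha_j)|}\geq0.
$$
With $\eta:=\prod_j\eta_j^b$, the coefficients of $\eta A(\alpha)$ are algebraic integers. As complex conjugate embeddings give the same determinant, Proposition \ref{numberfield} b) and \eqref{upper} yield
\begin{align*}
0&\leq r\av{\log|\tau(\eta)|}+\av{\log\det A(\tau(\alpha))}\\
&\leq n\log C+nb\sum_jh(\alpha_j)-c\ell
\leq\big((n\log C+nbd)\varepsilon-c\big)\ell.
\end{align*}
For small $\varepsilon$ the last expression is negative, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) Let $Y$ be the affine variety of all ring homomorphisms $\psi:R\to\C$, and let $d$ be the transcendence degree of $R$. Since $R\otimes\Q$ is a domain, the irreducible components of $Y$ have dimension $d$, are defined over $\Qb$, and are permuted transitively by $\Gal(\Qb/\Q)$. The algebraic points are Zariski dense in each component. By Proposition \ref{interpolation}, the supremum of $\rk\psi(A)$ over a component can be computed on its algebraic points. By Proposition \ref{numberfield} a), it is the same number $r_Y$ for all components. Thus $r_Y$ is the supremum in the statement, and we have to show that $\rk A=r_Y$.

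Choose a transcendence basis $z_1,\dots,z_d\in R$ and an element $\theta\in R$ which is integral over $\Z[z]$ and generates the fraction field of $R$ over $\Q(z)$. Let $P\in\Z[t][y]$ be its monic minimal polynomial, of degree $\nu$ in $y$. There is a nonzero $f_0\in\Z[t]$, divisible by the discriminant of $P$, such that
$$
\Z[z,\theta]\subset R\subset\Z[z,\theta,1/f_0(z)].
$$
Thus the map $Y\to\C^d$, $\psi\mapsto\psi(z)$, has exactly $\nu$ points over every $w$ with $f_0(w)\neq0$, one for each root of $P(w,\cdot)$.

Multiply $A$ by a power of $f_0(z)$ so that its coefficients lie in $\Z[z,\theta]$. Then replace $z$ by $t$ and $\theta$ by the companion matrix of $P$. This gives a matrix $B$ over $\Z[t][G]$. Diagonalizing the companion matrix, we find
\begin{align}\label{fibre}
\rk B(w)=\sum_{\psi\in Y,\ \psi(z)=w}\rk\psi(A)\quad\text{whenever $f_0(w)\neq0$.}
\end{align}

For $c>0$, the points of $Y$ with $\rk\psi(A)\leq r_Y-c$ lie in a subvariety of dimension less than $d$, by Proposition \ref{interpolation}. So there is a $w$ with $f_0(w)\ne0$ over which no such point lies. As $c$ is arbitrary, $\sup_w\rk B(w)\geq\nu r_Y$, and Proposition \ref{generic} gives $\rk B(z)\geq\nu r_Y$. Each of the $\nu$ summands in \eqref{fibre} is at most $r_Y$, so for $w=z$ they all equal $r_Y$. One of them belongs to the inclusion $R\subset\C$ and is $\rk A$.

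b) Let $R\subset E$ be the ring generated by the coefficients of $A$. The isomorphism $\phi:R\to\phi(R)$ identifies the homomorphisms of these two rings to $\Qb$. Hence the suprema in a) for $A$ and for $\phi(A)$ coincide.

c) We may assume that $G$ is finitely generated. Choose a finitely generated ring $R\subset\C$ which contains the coefficients of $A$ and satisfies $\sigma(G)\subset\GL_k(R)$. For every $\psi:R\to\Qb$ we have $\psi(A^\sigma)=\psi(A)^{\psi\circ\sigma}$, and $\psi\circ\sigma$ is trivial on the support of $\chi$. Proposition \ref{algtwist} gives $\rk\psi(A^\sigma)=k\rk\psi(A)$. Take the supremum over $\psi$ and apply a) to both sides.
\end{proof}

\section{Applications to $L^2$-invariants}

We first consider approximation, and now indicate the character in the notation. Let $G_j$ be quotients of a fixed group $G$. Convergence of the $G_j$ as marked groups is the pointwise convergence of the indicator functions of the kernels, and these functions are real characters of $G$. So the following result contains the statement from the introduction. It also covers weak convergence of invariant random subgroups.

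\begin{corollary}\label{approx}
Let $\chi_j$ be real characters of $G$ with the determinant property which converge pointwise to $\chi$. Then for every matrix $A$ over $\C[G]$ one has
$$
\lim_{j\to\infty}\rk_{\chi_j}A=\rk_\chi A.
$$
\end{corollary}

\begin{proof}
For integer matrices this is the classical argument of \cite{Lu94,Sch}, which we recall. Let $B$ be a matrix over $\Z[G]$ with $n$ columns. The spectral measures $\mu_j$ of $|B|$ with respect to $\chi_j$ are supported in a fixed interval $[0,L]$, $L\geq1$. They converge weakly to the measure $\mu$ belonging to $\chi$. The determinant property gives
$$
\mu_j\big((0,\varepsilon)\big)\leq\frac{n\log L}{\log(1/\varepsilon)}\quad\text{for $0<\varepsilon<1$,}
$$
so $\mu_j(\{0\})\to\mu(\{0\})$ and $\rk_{\chi_j}B\to\rk_\chi B$. It follows that the nonnegative numbers $\int_{(0,L]}\log\max(s,\varepsilon)\dd\mu_j(s)$ converge to the corresponding integral for $\mu$. Letting $\varepsilon\to0$ shows that $\chi$ has the determinant property, too.

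By \eqref{res} and Proposition \ref{numberfield} a), convergence of ranks extends to matrices over $\Qb[G]$.

Finally, let $A$ have coefficients in a finitely generated ring $R\subset\C$. Let $Y$ be an irreducible component of the variety of homomorphisms $R\to\C$. The proof of Theorem \ref{main} a) shows that $\rk_{\chi_j}A$ is the supremum of the ranks on $Y$. So \eqref{sandwich} gives
$$
\frac{\rk_{\chi_j}A_D}{p_{D+b}}\leq\rk_{\chi_j}A\leq\frac{\rk_{\chi_j}A_D}{p_D},
$$
and the same holds for $\chi$. Since $Y$ is defined over $\Qb$, the matrix $A_D$ has algebraic coefficients in suitable bases. Let first $j\to\infty$ and then $D\to\infty$.
\end{proof}

\begin{corollary}
Let $\chi$ be a real character with the determinant property.\\
a) If $E\subset\C$ is a field and $A$ is a square matrix over $E[G]$, then every $\lambda\in\C$ for which $A-\lambda$ does not have full rank is algebraic over $E$.\\
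b) If a closed set $\Lambda\subset\R$ contains the ranks of all matrices over $\Qb[G]$, then it contains the ranks of all matrices over $\C[G]$.
\end{corollary}

\begin{proof}
If $\lambda$ is transcendental over $E$, then for each integer $j$ there is an embedding of $E(\lambda)$ which fixes $E$ and sends $\lambda$ to $\lambda+j$. For large $j$ the matrix $A-\lambda-j$ is invertible in the von Neumann algebra, so a) follows from Theorem \ref{main} b). Part b) follows from Theorem \ref{main} a).
\end{proof}

In particular, if $G$ satisfies the determinant conjecture and has a bound on the orders of its finite subgroups, then the strong Atiyah conjecture over $\Qb$ implies the one over $\C$. We close with the topological question that motivated the twisted conjecture \cite[Section 5.2]{Lu18}. Here $b_p^{(2)}$ refers to the universal covering.

\begin{corollary}
Let $B$ be a connected finite CW-complex whose fundamental group $G$ satisfies the determinant conjecture.\\
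a) For every finite dimensional complex representation $V$ of $G$, the twisted $L^2$-Betti numbers are
$$
b_p^{(2)}(B;V)=\dim_\C(V)\,b_p^{(2)}(B).
$$
b) If $F\to X\to B$ is a fibration of connected finite CW-complexes which induces an isomorphism $\pi_1(X)\to G$, then
$$
b_j^{(2)}(X)\leq\sum_{p+q=j}b_p^{(2)}(B)\,b_q(F).
$$
In particular, $X$ is $L^2$-acyclic if $B$ is.
\end{corollary}

\begin{proof}
For a), apply Theorem \ref{main} c) to the cellular differentials. For b) we follow L\"uck. The Leray--Serre spectral sequence with coefficients in the group von Neumann algebra of $G$ has an $E^2_{p,q}$-term of dimension $b_p^{(2)}(B;H_q(F;\C))$. The claim follows from a) and the additivity of the dimension function \cite[Chapter 6]{Lu02}.
\end{proof}

\appendix

\section{Facts on singular numbers and determinants}\label{appA}

We record some standard facts, for which we refer to \cite[Section 2 and Theorem 4.2]{FK}. Rectangular matrices are covered by padding them with zeros. The \emph{singular numbers} of a matrix $A$ over $\NN_\chi$ are
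\begin{align}\label{A1}
s_A(u)=\inf\big\{\|A-B\|:\ B\text{ a matrix over }\NN_\chi,\ \rk B\leq u\big\},\qquad u\geq0.
\end{align}
The function $s_A$ is nonincreasing and is positive exactly on $[0,\rk A)$. One has
$$
\log\det A=\int_0^{\rk A}\log s_A(u)\dd u.
$$
Since $|s_A(u)-s_B(u)|\leq\|A-B\|$, the rank is lower semicontinuous in the norm. Both $\rk$ and $\log\det$ are additive on direct sums and invariant under adjoints, and
$$
\log\det(aA)=\log\det A+\rk(A)\log|a|\quad\text{for $a\in\C\setminus\{0\}$.}
$$
From $s_{XAY}\leq\|X\|\,\|Y\|\,s_A$ one gets, for invertible $X$ and $Y$,
\begin{align}\label{A2}
\log\det(XAY)\leq\log\det A+\rk(A)\log\big(\|X\|\,\|Y\|\big).
\end{align}
Finally, the Weyl--Horn inequality states that
\begin{align}\label{A3}
\int_0^r\log s_{AB}(u)\dd u\leq\int_0^r\log s_A(u)\dd u+\int_0^r\log s_B(u)\dd u\quad\text{for all $r\geq0$.}
\end{align}

\section{Approximation by algebraic points}\label{appB}

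In this appendix all number fields contain $i$. For such a field $F$, let $\Sigma_F$ be the set of embeddings $F\to\C$ which fix $i$. These correspond bijectively to the archimedean places of $F$. We write $\av{x_\tau}$ for the mean of a family indexed by $\tau\in\Sigma_F$. Such a family extends to any larger field by restriction of embeddings, and its mean does not change. For $0\neq x\in F^n$ set
$$
h_{\mathrm{fin}}(x):=\sum_{v\text{ finite}}\frac{[F_v:\Q_v]}{[F:\Q]}\log\max_j|x_j|_v.
$$
The absolute logarithmic height of $\beta\in F$ is
$$
h(\beta)=h_{\mathrm{fin}}(1,\beta)+\av{\log^+|\tau(\beta)|}\geq0.
$$
We use the following special case of the absolute Minkowski theorem.

\begin{theorem}[Roy--Thunder {\cite[Theorem 6.3]{RT}}]\label{RT}
For every $n$ there is a constant $c_n$ with the following property. Given a number field $F$ and matrices $M_\tau\in\GL_n(\C)$, $\tau\in\Sigma_F$, there are a finite extension $F'$ of $F$ and a nonzero $x\in(F')^n$ such that
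$$
h_{\mathrm{fin}}(x)+\av{\log\|M_\tau\,\tau(x)\|}\leq\frac1n\av{\log|\det M_\tau|}+c_n.
$$
\end{theorem}

The point is that $c_n$ does not depend on $F$. The next proposition is a variant of the familiar passage from polynomials with small values to close algebraic numbers, as in the work of Wirsing \cite{Wi}.

\begin{proposition}\label{step}
Let $z\in\C$ and $n\geq3$. There is a number $L(z,n)>0$ with the following property. Let $F$ be a number field and let $\ell_\tau\geq0$, $\tau\in\Sigma_F$, be weights with mean $\ell\geq L(z,n)$. Then there are a finite extension $F'$ and a $\beta\in F'$ such that the mean $\ell'$ of the weights
$$
\ell'_\tau:=\min\Big(\ell_\tau,\ \log^+\frac1{|\tau(\beta)-z|}\Big),\qquad\tau\in\Sigma_{F'},
$$
satisfies $\ell'\geq\ell/(4n)$ and $h(\beta)\leq4\ell'/n$.
\end{proposition}

\begin{proof}
Below, $C$ denotes constants which depend only on $z$ and $n$. Identify polynomials of degree at most $n$ with their coefficient vectors. For $p=\sum_jb_j(t-z)^j$ put
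$$
M_\tau p:=(\e^{\ell_\tau}b_0,b_1,\dots,b_n),
$$
so that $\det M_\tau=\e^{\ell_\tau}$. Theorem \ref{RT} gives a nonzero polynomial $q$ of degree at most $n$ over some $F'$ with
\begin{align}\label{small}
h_{\mathrm{fin}}(q)+\av{\log\|M_\tau\,\tau(q)\|}\leq\frac\ell{n+1}+C.
\end{align}
Enlarge $F'$ so that $q=a\prod_j(t-\beta_j)$ splits. Let
$$
m_\tau:=\log|\tau(a)|+\sum_j\log^+|\tau(\beta_j)|
$$
be the logarithmic Mahler measure of $\tau(q)$. Gauss's lemma and the product formula give
\begin{align}\label{gauss}
h_{\mathrm{fin}}(q)+\av{m_\tau}=\sum_jh(\beta_j).
\end{align}

Set $g(w):=\log^+(1/|w-z|)\in[0,\infty]$. From $\max(1,|w|)\leq(1+|z|)\max(1,|w-z|)$ we get
$$
\log|\tau(q)(z)|\geq m_\tau-\sum_jg(\tau(\beta_j))-C.
$$
Moreover, the Mahler measure is at most the Euclidean norm of the coefficient vector, so $\log\|M_\tau\,\tau(q)\|\geq m_\tau-C$. Together these two bounds show that
\begin{align}\label{lowerM}
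\log\|M_\tau\,\tau(q)\|\geq m_\tau+\Big(\ell_\tau-\sum_jg(\tau(\beta_j))\Big)^+-C.
\end{align}
The positive part is at least $0$ and at least $\ell_\tau-\sum_j\min\big(\ell_\tau,g(\tau(\beta_j))\big)$. With $\gamma_j:=\av{\min\big(\ell_\tau,g(\tau(\beta_j))\big)}$, the relations \eqref{small}--\eqref{lowerM} therefore imply
$$
\sum_jh(\beta_j)\leq\frac\ell{n+1}+C,\qquad\sum_j\gamma_j\geq\frac{n\ell}{n+1}-C.
$$
If $\ell$ is large in terms of $z$ and $n$, then $\sum_jh(\beta_j)\leq\ell/n$ and $\sum_j\gamma_j\geq\ell/2$. Hence
$$
\sum_j\Big(\gamma_j-\frac n4h(\beta_j)\Big)\geq\frac\ell4.
$$
There are at most $n$ summands, so one of them is at least $\ell/(4n)$. The corresponding root $\beta_j$ has the required properties.
\end{proof}

\begin{theorem}\label{dioph}
Let $z\in\C^d$ and $\varepsilon>0$. There are a number field $F$, a point $\alpha\in F^d$ and weights $\ell_\tau\geq0$, $\tau\in\Sigma_F$, with mean $\ell\geq1/\varepsilon$, such that for all $j$ and $\tau$,
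$$
h(\alpha_j)\leq\varepsilon\ell,\qquad\ell_\tau\leq\log^+\frac1{|\tau(\alpha_j)-z_j|}.
$$
\end{theorem}

\begin{proof}
Choose integers $n_d,n_{d-1},\dots,n_1\geq3$, in this order, such that
$$
\frac4{n_j}\prod_{l>j}4n_l\leq\varepsilon\quad\text{for $j=1,\dots,d$.}
$$
Start with the field $\Q(i)$ and a single weight $\ell^{(0)}$. Apply Proposition \ref{step} successively to $(z_1,n_1),\dots,(z_d,n_d)$, each time using the weights produced in the previous step. Step $j$ yields a number $\alpha_j$ and weights of mean $\ell^{(j)}$ with
$$
\ell^{(j)}\geq\frac{\ell^{(j-1)}}{4n_j},\qquad h(\alpha_j)\leq\frac{4\ell^{(j)}}{n_j}.
$$
If $\ell^{(0)}$ is large enough, the proposition applies at every step, and $\ell:=\ell^{(d)}\geq1/\varepsilon$. Since $\ell^{(j)}\leq\ell\prod_{l>j}4n_l$, we have $h(\alpha_j)\leq\varepsilon\ell$. The weights decrease at each step, so the final ones satisfy the asserted bound for every $j$.
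\end{proof}

\end{document}
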